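\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\title{A short proof of the scaling limits of the spatial $\Lambda$-Fleming-Viot process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki, Etheridge and V\'eber found the scaling limits of the two-type spatial $\Lambda$-Fleming-Viot process started from a half-space, for events of fixed radius and for events with heavy-tailed radii. We give a short proof of both theorems. It rests on the remark that two ancestral lineages can merge only once, so that their coalescence rate, integrated along their paths, has mean at most one. For a fixed radius, this shows that lineages on the line essentially keep their order. For heavy tails, it shows that lineages rarely come very close without merging, and that lineages started close together merge quickly. The proof gives the one-dimensional fixed-radius limit explicitly, as a half-line with a Brownian endpoint, and it extends the heavy-tailed theorem from $\alpha\in(1,2)$ to all $\alpha\in(0,2)$.
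\end{abstract}

\section{Introduction}\label{S:intro}

The spatial $\Lambda$-Fleming-Viot process (SLFV) of \cite{Eth08,BEV10} describes the frequencies of genetic types in a population spread over $\R^d$. Berestycki, Etheridge and V\'eber \cite{BEV13} determined how it looks from far away when two types start on opposite sides of a hyperplane. If reproduction is local and $d\geq2$, the types mix according to the heat equation. If $d=1$, or if large events are frequent enough, the limit is random and the types remain segregated. The purpose of this article is to give a simpler proof of these results.

The one-dimensional fixed-radius case has a counterpart for voter models with non-nearest-neighbour interactions. Their interface was studied by Cox and Durrett \cite{CD95} and by Sturm and Swart \cite{SS08}, and Athreya and Sun \cite{AS11} proved convergence to a half-line with a Brownian endpoint under a second moment condition. The dual coalescing walks, which may cross, were treated by Newman, Ravishankar and Sun \cite{NRS05}. For the SLFV, Etheridge, Freeman and Straulino \cite{EFS17} obtained the Brownian net in a model with selection in which lineages cannot cross, and Etheridge, V\'eber and Yu \cite{EVY20} considered limits in which the impact of an event tends to zero. None of these results is used below.

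\subsection{The spatial $\Lambda$-Fleming-Viot process}\label{S:model}

There are two types, $0$ and $1$, and $w(t,x)\in[0,1]$ is the proportion of type $1$ at site $x$ at time $t$. Fix an \emph{impact} $u\in(0,1]$ and a measure $\mu$ on $(0,\infty)$. Events $(t,y,r)$ fall according to a Poisson point process with intensity $dt\otimes dy\otimes\mu(dr)$. At such an event a point $z$ is drawn uniformly from the closed ball $B(y,r)$, and a parental type $\kappa\in\{0,1\}$ is drawn with mean $w(t-,z)$. Then
$$
w(t,x)=(1-u)\,w(t-,x)+u\kappa\qquad\text{for }x\in B(y,r),
$$
and other sites are unchanged. Write $V_r$ for the volume of $B(0,r)$ and $L_r(z)$ for that of $B(0,r)\cap B(z,r)$. The process exists when $\int V_r\,\mu(dr)<\infty$. Its rigorous definition, by duality, is recalled in \S\ref{S:duality}.

\subsection{Main results}\label{S:results}

We consider two choices of $\mu$.
\begin{description}
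\item[Case A (fixed radius):] $\mu=\delta_R$ for some $R>0$. Here we put $\alpha=2$ and
$$
\sigma^2:=\frac{u}{dV_R}\int_{\R^d}|z|^2L_R(z)\,dz .
$$
\item[Case B (heavy tails):] $\mu(dr)=r^{-\alpha-d-1}\ind_{\{r\geq1\}}\,dr$ for some $\alpha\in(0,2)$.
\end{description}
Let $H$ be the set of points of $\R^d$ whose first coordinate is at most $0$. Start from $w(0,\cdot)=\ind_H$, and set
$$
w^n(t,x):=w(nt,n^{1/\alpha}x).
$$
We regard $w^n$ as a process with values in the space $\Xi$ of \S\ref{S:space}. The spatial correlations of a limit $w^{(\alpha)}$ will be expressed through a coalescing system $(\xi^{\infty,1},\ldots,\xi^{\infty,k})$ started from $(x_1,\ldots,x_k)$: for all $t\geq0$, all $k$ and a.e.\ $(x_1,\ldots,x_k)$,
\begin{equation}\label{correl}
\E\bigg[\prod_{i=1}^k w^{(\alpha)}(t,x_i)\bigg]=\P\big[\xi^{\infty,i}_t\in H\text{ for all }i\leq k\big].
\end{equation}

\begin{theorem}\label{thm:A}{\bf (Case A)}
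The finite-dimensional distributions of $w^n$ converge weakly to those of a $\Xi$-valued process $w^{(2)}$. Let $W$ be a standard Brownian motion in $\R^d$ and let $p^2(t,x):=\P[x+\sigma W_t\in H]$.
\begin{enumerate}
\item If $d=1$, the limit is the process $w^{(2)}(t,x)=\ind_{\{x\leq\sigma W_t\}}$. In particular, for every $t\geq0$ and a.e.\ $x$, $w^{(2)}(t,x)$ is Bernoulli with parameter $p^2(t,x)$. The correlations are non-trivial for $t>0$. They are given by \eqref{correl}, where $\xi^\infty$ consists of Brownian motions with variance parameter $\sigma^2$ which are independent until they meet and then coalesce.
\item If $d\geq2$, then for every $t\geq0$, almost surely, $w^{(2)}(t,x)=p^2(t,x)$ for a.e.\ $x$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:B}{\bf (Case B)}
The finite-dimensional distributions of $w^n$ converge weakly to those of a $\Xi$-valued process $w^{(\alpha)}$. There is a symmetric $\alpha$-stable process $X^\alpha$, not depending on $u$, such that for every $t>0$ and a.e.\ $x$, $w^{(\alpha)}(t,x)$ is Bernoulli with parameter
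$$
p^\alpha(t,x):=\P[x+X^\alpha_{ut}\in H].
$$
The correlations are given by \eqref{correl}, where $\xi^\infty$ is the system of coalescing $\alpha$-stable processes which arises in Proposition~\ref{prop:B} as the limit of the rescaled genealogies.
\end{theorem}

\begin{rmk}
These statements contain Theorems~1.1 and~1.5 of \cite{BEV13} (we use the numbering of the arXiv version). That paper assumes $\alpha\in(1,2)$ in Case B. The Brownian endpoint in Theorem~\ref{thm:A} is described in its \S2.
\end{rmk}

The proof in \cite{BEV13} establishes convergence of the whole genealogy of a sample. In Case A it uses a Skorokhod embedding, an excursion argument and an induction on the sample size. In Case B it uses convergence of generators, a martingale problem and two arguments by repeated trials across scales. The limiting population is then constructed by the method of Evans \cite{Eva97}.

We keep from \cite{BEV13} the use of duality and the observation that distant lineages move independently. The two properties of a pair of lineages that we need in Case B (Lemmas~\ref{lem:apart} and~\ref{lem:merge}) are also modelled on Lemmas~5.2 and~5.3 there. What changes is the following.
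\begin{itemize}
\item All the estimates on interacting lineages are read off from one elementary fact, Lemma~\ref{lem:once}: a pair merges at most once.
\item In Case A the limiting genealogy is not needed. Two moments suffice when $d\geq2$, and when $d=1$ it is enough to follow a single leading lineage.
\item In Case B we let the small events act independently on the different lineages. Only finitely many interactions remain, and convergence can be seen path by path.
\item The limiting population exists by compactness.
\end{itemize}
Lyapunov functions are a familiar tool in this area; see \cite{SS08} for voter interfaces. Treating small and large jumps separately is the classical interlacing construction \cite{App09}, and the exchange of limits which follows it is in the spirit of Theorem~3.2 of \cite{Bil99}. Apart from textbook facts, the only result that we quote is the duality \eqref{dual} which defines the model.

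In \S\ref{S:conv} we set up the duality and prove Lemma~\ref{lem:once}. Theorem~\ref{thm:A} is proved in \S\ref{S:A}, and Theorem~\ref{thm:B} in \S\ref{S:B}.

\section{Convergence and duality}\label{S:conv}

\subsection{State space and form of convergence}\label{S:space}

Let $\Xi$ be the set of measurable functions $w:\R^d\to[0,1]$, identified when they agree a.e. We give it the weak-$*$ topology, generated by the maps $w\mapsto\la w,\phi\ra:=\int w\phi\,dx$ for $\phi\in L^1(\R^d)$. This is the topology of vague convergence of $w(x)\,dx$, as used in \cite{BEV13,VW15}, and it makes $\Xi$ compact and metrisable. By the value $w(x)$ we mean the upper limit, as $m\to\infty$, of the averages of $w$ over $B(x,1/m)$. This representative is jointly measurable in $(w,x)$.

\begin{lemma}\label{lem:moments}
Suppose that for every $k$ and all $t_1,\ldots,t_k\geq0$, the moments $\E[\prod_i w^n(t_i,x_i)]$ converge for a.e.\ $(x_1,\ldots,x_k)$. Then the finite-dimensional distributions of $w^n$ converge to those of a $\Xi$-valued process. Its moments are a.e.\ equal to these limits, and they determine its law.
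\end{lemma}

\noindent{\bf Proof of Lemma~\ref{lem:moments}.}
By dominated convergence, $\E[\prod_i\la w^n(t_i,\cdot),\phi_i\ra]$ converges to the integral of the limiting moment against $\prod_i\phi_i(x_i)$. Times may be repeated. So, by the Stone-Weierstrass theorem, for any $m$ given times these products and the constants span a dense subspace of $C(\Xi^m)$. As $\Xi^m$ is compact, the joint laws at these times converge, and the limit is determined by the limiting moments. The limit laws are consistent, and Kolmogorov's extension theorem provides the process. Its moments have the stated integrals against all products $\prod_i\phi_i(x_i)$, which identifies them a.e.\hfill$\Box$

\subsection{Duality between the SLFV and its genealogies}\label{S:duality}

Throughout, $\e:=n^{-1/\alpha}$. Changing variables in the intensity of events shows that $w^n$ is itself an SLFV started from $\ind_H$, with impact $u$ and radius measure
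$$
\mu_n=\e^{-d-2}\delta_{\e R}\quad\text{(Case A)},\qquad
\mu_n(dr)=r^{-\alpha-d-1}\ind_{\{r\geq\e\}}\,dr\quad\text{(Case B)}.
$$

Its genealogy $\cA^n$ runs backwards in time, and is defined as follows. Fix $T\geq0$, distinct points $x_1,\ldots,x_k$ and launch times $s_1,\ldots,s_k\in[0,T]$. Lineage $i$ waits at $x_i$ and becomes \emph{active} at time $s_i$. Events $(s,y,r)$ fall with intensity $ds\otimes dy\otimes\mu_n(dr)$. Each distinct active lineage in $B(y,r)$ is \emph{marked} with probability $u$, independently of the others. The marked lineages jump to a common uniform point of the ball, the \emph{parental position}, and count as a single lineage from then on. The state $\cA^n_s$ consists of the positions $\xi^1_s,\ldots,\xi^k_s$ and of the partition of $\{1,\ldots,k\}$ which records the mergers. Almost surely, lineages that have not merged occupy different sites.

Two properties are immediate. First, any subfamily of the lineages is a system of the same kind. Second, an active lineage is moved by events with radius in $dr$ at rate $uV_r\,\mu_n(dr)$, by a rotationally symmetric jump of length at most $2r$, whatever the other lineages do. Its increments are thus independent of the past of the whole system, and are those of a compound Poisson process $Z^n$, started from $0$, with L\'evy density
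\begin{equation}\label{levy}
z\longmapsto u\int\frac{L_r(z)}{V_r}\,\mu_n(dr).
\end{equation}

By Theorem~4.2 of \cite{BEV10} (see \S2 of \cite{VW15} for general $d$), the SLFV with radius measure $\mu_n$ is the unique $\Xi$-valued Markov process such that, for every initial state $w_0$ and all $t$ and $k$,
\begin{equation}\label{dual}
\E_{w_0}\bigg[\prod_{i=1}^kw^n(t,x_i)\bigg]=\E\bigg[\prod_{y\in\{\xi^1_t,\ldots,\xi^k_t\}}w_0(y)\bigg].
\end{equation}
Here all launch times are $0$, and the product on the right has one factor for each distinct lineage. The identity holds after integration against any integrable function of $(x_1,\ldots,x_k)$, or equivalently a.e.

For $w_0=\ind_H$, it follows that for all $t_1\geq\cdots\geq t_k\geq0$ and a.e.\ $(x_1,\ldots,x_k)$,
\begin{equation}\label{multi}
\E\bigg[\prod_{i=1}^kw^n(t_i,x_i)\bigg]=\P\big[\xi^i_T\in H\text{ for all }i\leq k\big],\qquad\text{where }T=t_1,\ s_i=T-t_i.
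\end{equation}
Indeed, condition on the population up to time $t_2$. By the Markov property and \eqref{dual}, we may replace $w^n(t_1,x_1)$ by the value of $w^n(t_2,\cdot)$ at the position of lineage $1$ at time $s_2$. Adjoin the factor $w^n(t_2,x_2)$, apply \eqref{dual} between times $t_2$ and $t_3$, and continue down to time $0$. Null sets do no harm. Each position is either some $x_i$ or a uniform parental position, so if $(x_1,\ldots,x_k)$ has a density then, at every stage and given their number, the positions of the distinct lineages have a joint density.

\subsection{A pair of lineages}\label{S:pair}

Launch two lineages at time $0$. Let $D_s:=\xi^2_s-\xi^1_s$ and let $\tau$ be the time at which they merge. By translation invariance, $D$ is a Markov jump process with bounded rates, absorbed at $0$ at time $\tau$. Write $\P_x$ for its law started from $x$, $Q(x,dy)$ for its jump kernel, and $\cL f(x):=\int(f(y)-f(x))\,Q(x,dy)$ for its generator. All of these depend on $n$. The coalescence rate is
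$$
\lambda(x):=Q(x,\{0\})=u^2\int L_r(x)\,\mu_n(dr)\quad\text{for }x\neq0,\qquad\lambda(0):=0.
$$

\begin{lemma}\label{lem:once}
For every starting point $x$:
\begin{enumerate}
\item[(i)] $\E_x\int_0^\infty\lambda(D_s)\,ds\leq1$.
\item[(ii)] If $f\geq0$ is measurable and $\cL f\leq a\lambda$ for a constant $a\geq0$, then $f(D_s)+a\ind_{\{D_s\neq0\}}$ is a nonnegative supermartingale.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{lem:once}.}
The function $g(x)=\ind_{\{x\neq0\}}$ satisfies $\cL g=-\lambda$, so (i) follows from Dynkin's formula. For (ii), we have $f+ag\geq0$ and $\cL(f+ag)\leq0$. If $q$ bounds the total jump rate, then $D$ is the Markov chain with kernel $\mathrm{Id}+\cL/q$, run at the times of an independent Poisson process of rate $q$. The function $f+ag$ is superharmonic for this kernel.\hfill$\Box$

\section{Proof of Theorem~\ref{thm:A}}\label{S:A}

In Case A, $Z^n$ is the diffusive rescaling of a compound Poisson process with bounded symmetric jumps and covariance matrix $\sigma^2\mathrm{Id}$ at time $1$. By Donsker's theorem it converges in law to $\sigma W$. Beyond this we need one fact about a pair of lineages in each regime. We write $x^{\pm}:=\max(\pm x,0)$.

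\begin{lemma}\label{lem:cross}
If $d=1$, then $\E_x[D_t^-]\leq4\e R(1-u)/u$ for all $x\geq0$ and $t\geq0$.
\end{lemma}

\begin{lemma}\label{lem:indep}
If $d\geq2$ and two lineages are launched at time $0$ from $x_1\neq x_2$, then $(\xi^1_t,\xi^2_t)$ converges in law to $(x_1+\sigma W^1_t,\,x_2+\sigma W^2_t)$, where $W^1$ and $W^2$ are independent standard Brownian motions.
\end{lemma}

Let us deduce the theorem before proving these lemmas.

\medskip\noindent\emph{Dimension $d\geq2$.}
Fix $t>0$ and $\phi\in L^1(\R^d)$. By \eqref{multi} and Lemma~\ref{lem:indep}, the first two moments of $\la w^n(t,\cdot),\phi\ra$ converge to $\la p^2(t,\cdot),\phi\ra$ and to its square. Hence $w^n(t,\cdot)\to p^2(t,\cdot)$ in probability in $\Xi$. For $t=0$ both are equal to $\ind_H$. Convergence in probability at each time implies joint convergence at finitely many times.

\medskip\noindent\emph{Dimension $d=1$.}
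The right-hand side of \eqref{multi} is $\P[\max_i\xi^i_T\leq0]$, and $0=s_1\leq\cdots\leq s_k\leq s_{k+1}:=T$. We follow one lineage at a time, the \emph{leader}. Put $\ell_1:=1$. For $i\geq2$, compare lineages $\ell_{i-1}$ and $i$ at time $s_i$. Call $\ell_i$ the one further to the right, and $\ell_i'$ the other.

Let $S$ start from $0$ and have the increments of $\xi^{\ell_i}$ on $[s_i,s_{i+1}]$, for each $i$. Since $\ell_i$ is known at time $s_i$, the process $S$ has the law of $Z^n$. At time $s_i$ the position of the leader is replaced by its maximum with $x_i$. Solving this Lindley-type recursion gives
$$
\xi^{\ell_k}_T=\max_{i\leq k}\,\big(x_i+S_T-S_{T-t_i}\big).
$$
By the central limit theorem, this converges in law to $\max_i(x_i-\sigma W_{t_i})$.

Every label other than $\ell_k$ is equal to some $\ell'_i$. Pass from it to $\ell_i$, then to the label that displaces $\ell_i$, and so on until $\ell_k$ is reached. This shows that
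$$
0\leq\max_{i\leq k}\xi^i_T-\xi^{\ell_k}_T\leq\sum_{i=2}^k\big(\xi^{\ell_i}_T-\xi^{\ell'_i}_T\big)^-.
$$
By the Markov property at time $s_i$ and Lemma~\ref{lem:cross}, each term of the sum has mean at most $4\e R(1-u)/u$, which tends to $0$. So $\max_i\xi^i_T$ also converges in law to $\max_i(x_i-\sigma W_{t_i})$. This limit has no atom at $0$ when all $x_i\neq0$. Therefore, for a.e.\ $(x_1,\ldots,x_k)$,
$$
\E\bigg[\prod_{i=1}^kw^n(t_i,x_i)\bigg]\longrightarrow\P\big[x_i\leq\sigma W_{t_i}\text{ for all }i\leq k\big].
$$
These are the moments of the process $\ind_{\{x\leq\sigma W_t\}}$, and Lemma~\ref{lem:moments} gives the convergence.

When all $t_i$ equal $t$, the limit above is $p^2(t,\max_ix_i)$. This is also the right-hand side of \eqref{correl}, because coalescing Brownian motions keep their order. Finally, for $t>0$ and $x<y$, the covariance of the values at $x$ and $y$ is $p^2(t,y)(1-p^2(t,x))>0$. Theorem~\ref{thm:A} is proved.\hfill$\Box$

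\medskip\noindent{\bf Proof of Lemma~\ref{lem:cross}.}
Let $f(x):=x^-$. Each lineage has centred jumps, so $\cL$ annihilates linear functions. Since $f$ is linear on each side of the origin,
$$
\cL f(x)=\int|y|\,\ind_{\{xy<0\}}\,Q(x,dy).
$$
The sign of $D$ is reversed only when one lineage jumps over the other. The interval of the event then contains both lineages, and exactly one of them is marked. Events of this kind occur at rate
$$
2u(1-u)\int L_r(x)\,\mu_n(dr)=\frac{2(1-u)}{u}\,\lambda(x),
$$
and they leave the lineages at distance at most $2\e R$. Thus $\cL f\leq a\lambda$ with $a=4\e R(1-u)/u$. Lemma~\ref{lem:once}(ii) gives $\E_x[D_t^-]\leq x^-+a$.\hfill$\Box$

\medskip\noindent{\bf Proof of Lemma~\ref{lem:indep}.}
While the lineages are more than $2\e R$ apart, no event covers both, so they have the jump rates of two independent copies of $Z^n$. Couple them with such copies until the copies first come within distance $2\e R$. By Donsker's theorem and the portmanteau theorem, for every $\delta>0$ the probability that this happens by time $t$ has upper limit at most
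$$
\P\Big[\inf_{s\leq t}\big|x_2-x_1+\sigma(W^2_s-W^1_s)\big|\leq\delta\Big].
$$
This tends to $0$ with $\delta$, since Brownian motion in dimension $d\geq2$ does not hit points.\hfill$\Box$

\section{Heavy-tailed case}\label{S:B}

We now allow $n=\infty$, meaning $\e=0$, in the definition of $\mu_n$ and in \eqref{levy}. For $n=\infty$ the density \eqref{levy} is radial and homogeneous of degree $-d-\alpha$. The corresponding symmetric L\'evy process is therefore $Z^\infty_s=X^\alpha_{us}$, where $X^\alpha$ is a rotationally symmetric $\alpha$-stable process that does not depend on $u$. Sorting its jumps according to the radius in \eqref{levy}, we can write
\begin{equation}\label{split}
Z^\infty=Z^n+U^n,\qquad \E\Big[\sup_{s\leq T}|U^n_s|^2\Big]\leq CT\e^{2-\alpha}.
\end{equation}
Here $U^n$ collects the jumps due to radii less than $\e$. It is symmetric and independent of $Z^n$, and the bound is Doob's inequality. The constants $c,C>0$ depend only on $d$, $\alpha$ and $u$, and may change from line to line.

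We shall use two bounds on rates: for $b>0$ and $x\neq0$,
\begin{equation}\label{rates}
\int_b^\infty V_r\,\mu_n(dr)=C(b\vee\e)^{-\alpha},\qquad\lambda(x)\geq c\,(|x|\vee\e)^{-\alpha}.
\end{equation}
The second follows from the first, because $B(0,r)\cap B(x,r)$ contains $B(x/2,r/2)$ when $r\geq|x|$.

\begin{prop}\label{prop:B}
Fix $T$, distinct points $x_1,\ldots,x_k$ and launch times $s_1,\ldots,s_k$. As $n\to\infty$, $\cA^n$ converges in law to a process $\cA^\infty$, in the Skorokhod space of paths on $[0,T]$ and in the sense of finite-dimensional distributions. After its launch, each lineage $\xi^{\infty,i}$ of $\cA^\infty$ moves as a copy of $Z^\infty$, and lineages that have merged stay together.
\end{prop}

Being the limit of the same genealogies, $\cA^\infty$ with all $s_i=0$ is the system of Proposition~5.1 of \cite{BEV13}. We shall use the following lemma, whose proof comes later in the section.

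\begin{lemma}\label{lem:apart}
Let $\theta(\delta)$ be the upper limit, as $n\to\infty$, of the probability that two distinct active lineages of $\cA^n$ are within distance $2\delta$ at some time in $[0,T]$. Then $\theta(\delta)\to0$ as $\delta\to0$.
\end{lemma}

\noindent{\bf Proof of Proposition~\ref{prop:B}.}
Fix $\delta>0$, and call an event \emph{large} if its radius is at least $\delta$. For $n\leq\infty$ with $\e<\delta$, define a system $\cA^{n,\delta}$ as follows. Large events act as they do in $\cA^n$. The other events are removed. In their place, the distinct active lineages follow independent symmetric L\'evy processes, whose L\'evy density is the part of \eqref{levy} with $r<\delta$. By \eqref{rates}, large events cover a given lineage at a finite constant rate, so this makes sense for $n=\infty$ as well.

For finite $n$, the systems $\cA^n$ and $\cA^{n,\delta}$ have bounded jump rates. These rates agree whenever the distinct active lineages are more than $2\delta$ apart, since an event that is not large then covers at most one of them. So the two systems can be coupled in such a way that
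\begin{equation}\label{couple}
\limsup_{n\to\infty}\P\big[\cA^n\neq\cA^{n,\delta}\big]\leq\theta(\delta).
\end{equation}

Next we show that $\cA^{n,\delta}\to\cA^{\infty,\delta}$ for fixed $\delta$. Build all these systems from the same large events and parental positions. Give each label $i$ its own marking coin at each large event, and its own small-jump process $Y^i$ for $n=\infty$. For finite $n$, use $Y^i$ with the jumps due to radii less than $\e$ deleted. A merged lineage uses the coins and the small jumps of its lowest label. Let $\eta_n$ be the largest of the supremum norms on $[0,T]$ of the $k$ deleted parts. By \eqref{split}, $\eta_n\to0$ in probability.

As long as every large event has covered the same active labels in $\cA^{n,\delta}$ and in $\cA^{\infty,\delta}$, the two partitions are equal and corresponding positions differ by at most $2\eta_n$. This is because each position is the latest parental position of that lineage (or its starting point) plus an increment of a single small-jump process. So if $2\eta_n\leq h$, the first large event to cover different labels must have its boundary within distance $h$ of a lineage of $\cA^{\infty,\delta}$. The expected number of large events with this property by time $T$ is at most
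$$
kT\int_\delta^\infty\big(V_{r+h}-V_{(r-h)^+}\big)\,\mu_\infty(dr),
$$
which tends to $0$ with $h$. Hence $\cA^{n,\delta}\to\cA^{\infty,\delta}$ in probability, uniformly on $[0,T]$.

Combining this with \eqref{couple}, we find that for every continuous function $F$ on the Skorokhod space with $|F|\leq1$,
\begin{equation}\label{approx}
\limsup_{n\to\infty}\big|\E[F(\cA^n)]-\E[F(\cA^{\infty,\delta})]\big|\leq2\theta(\delta).
\end{equation}
In particular, $|\E[F(\cA^{\infty,\delta})]-\E[F(\cA^{\infty,\delta'})]|\leq2\theta(\delta)+2\theta(\delta')$ for all such $F$. The supremum over $F$ of the left-hand side is the total variation norm of the difference of the two laws. By Lemma~\ref{lem:apart}, the laws of $\cA^{\infty,\delta}$ are therefore Cauchy in total variation as $\delta\to0$. Let $\cA^\infty$ have the limiting law. Letting $\delta\to0$ in \eqref{approx} shows that $\cA^n$ converges in law to $\cA^\infty$.

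In each $\cA^{\infty,\delta}$, active lineages move as copies of $Z^\infty$, merged lineages stay together, and there is a.s.\ no jump at any given time. These properties pass to a total variation limit. The last of them gives convergence of the finite-dimensional distributions.\hfill$\Box$

\medskip
Segregation of the types will follow from the next lemma.

\begin{lemma}\label{lem:merge}
For every $t>0$, $\ \lim_{x\to0}\limsup_{n\to\infty}\P_x[\tau>t]=0$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{lem:merge}.}
Fix $\eta>0$. In \eqref{split}, $U^n$ is symmetric and independent of $Z^n$, so $\P[|Z^n_s|>b]\leq2\,\P[|Z^\infty_s|>b]$ for all $b$. By self-similarity of $Z^\infty$, there is a $K>0$ such that $\P[|Z^n_s|>Ks^{1/\alpha}]\leq\eta$ for all $n$ and $s$. Each of the two lineages moves as $Z^n$. Thus, for each $s\leq t$, with probability at least $\P_x[\tau>t]-2\eta$ we have
$$
0<|D_s|\leq|x|+2Ks^{1/\alpha}.
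$$
Lemma~\ref{lem:once}(i) and \eqref{rates} now give
$$
1\geq c\,\big(\P_x[\tau>t]-2\eta\big)\int_0^t\frac{ds}{(|x|+\e+2Ks^{1/\alpha})^\alpha}.
$$
The integral tends to infinity as $|x|+\e\to0$, and $\eta$ is arbitrary.\hfill$\Box$

\medskip\noindent{\bf Proof of Lemma~\ref{lem:apart}.}
Let $f(x):=\log(1+1/|x|)$ for $x\neq0$, and $f(0):=0$. We claim that
\begin{equation}\label{lyap}
\cL f(x)\leq C(|x|\vee\e)^{-\alpha}\qquad\text{for }x\neq0.
\end{equation}
We split the events according to their radius $r$.

An event with $r\leq|x|/4$ covers at most one lineage. Such events change $D$ at rate $2uV_r\,\mu_n(dr)$, by a symmetric jump of length at most $2r\leq|x|/2$. The Hessian of $f$ at $y$ has norm at most $|y|^{-2}$, so the mean increase of $f$ in such a jump is at most $8r^2/|x|^2$. These events are absent when $|x|<4\e$. Otherwise they contribute at most
$$
C|x|^{-2}\int_0^{|x|/4}r^{1-\alpha}\,dr\leq C|x|^{-\alpha}.
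$$

Events with $r>|x|/4$ cover at least one lineage at a rate of at most $C(|x|\vee\e)^{-\alpha}$, by \eqref{rates}. If both lineages are marked, $f$ decreases. If exactly one is marked, the new separation $y$ is uniform on a ball of radius $r$, and $f(y)-f(x)\leq(\log(|x|/|y|))^+$. So the mean increase of $f$ is at most
$$
\frac1{V_{|x|/4}}\int_{B(0,|x|)}\log\frac{|x|}{|y|}\,dy=\frac{4^d}{d}.
$$
This proves \eqref{lyap}.

By \eqref{rates}, it follows that $\cL f\leq a\lambda$ for a constant $a$ that does not depend on $n$. Lemma~\ref{lem:once}(ii) and the maximal inequality for nonnegative supermartingales yield
$$
\P_x\big[0<|D_s|\leq2\delta\text{ for some }s\geq0\big]\leq G_\delta(x):=1\wedge\frac{f(x)+a}{\log(1+1/(2\delta))}.
$$
Now take two lineages $i\neq j$ of $\cA^n$ with $s_i\leq s_j$. Their separation at time $s_j$ has the law of $x_j-x_i-Z^n_{s_j-s_i}$. By \eqref{split}, this converges in law to a random variable $\Delta$ which is a.s.\ nonzero. Since $G_\delta$ is bounded and continuous away from $0$, the Markov property at time $s_j$ shows that this pair contributes at most $\E[G_\delta(\Delta)]$ to $\theta(\delta)$. This tends to $0$ with $\delta$, by dominated convergence, and there are finitely many pairs.\hfill$\Box$

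\medskip\noindent{\bf Proof of Theorem~\ref{thm:B}.}
In the setting of \eqref{multi}, suppose that no $x_i$ lies in $\partial H$. Then a.s.\ no $\xi^{\infty,i}_T$ lies in $\partial H$. By Proposition~\ref{prop:B}, the right-hand side of \eqref{multi} converges to $\P[\xi^{\infty,i}_T\in H\text{ for all }i\leq k]$. Lemma~\ref{lem:moments} gives the convergence of $w^n$ to a process $w^{(\alpha)}$, together with \eqref{correl}. Taking $k=1$ shows that $\E[w^{(\alpha)}(t,x)]=p^\alpha(t,x)$ for a.e.\ $x$.

It remains to check that, for $t>0$, the function $v:=w^{(\alpha)}(t,\cdot)$ takes only the values $0$ and $1$. Launch two lineages from $x$ and $x+z$. For a.e.\ $(x,z)$,
$$
\E\big[v(x)\big(1-v(x+z)\big)\big]=\lim_{n\to\infty}\P\big[\xi^1_t\in H,\ \xi^2_t\notin H\big]\leq\limsup_{n\to\infty}\P_z[\tau>t].
$$
Integrate over $x$ in a ball $B$. For a.e.\ $z$ we obtain
$$
\E\int_Bv(x)\big(1-v(x+z)\big)\,dx\leq\mathrm{Vol}(B)\,\limsup_{n\to\infty}\P_z[\tau>t].
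$$
The left-hand side is continuous in $z$, by continuity of translations in $L^1_{\mathrm{loc}}$ and dominated convergence. The right-hand side tends to $0$ as $z\to0$, by Lemma~\ref{lem:merge}. Hence $\E\int_Bv(1-v)\,dx=0$ for every ball $B$. So, for a.e.\ $x$, the variable $w^{(\alpha)}(t,x)$ is Bernoulli with parameter $p^\alpha(t,x)$.\hfill$\Box$

\end{document}
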